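\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Zhat}{\hat{\ZZ}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qab}{\Q^{\mathrm{ab}}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

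\title[Genus 0 modular curves with rational points]{A Short Proof of the
Classification of Genus 0 Modular Curves with Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An open subgroup $G$ of $\GL_2(\Zhat)$ that contains $-I$ and has full
determinant defines a modular curve $X_G$ over $\Q$. Rakvi proved that the
curves $X_G$ isomorphic to $\PP^1_\Q$ form finitely many computable families
of abelian twists, and parametrized each family. We give a short proof of both
results. The family of $G$ is found by reducing $G$ modulo the level of
$G\cap\SL_2(\Zhat)$. The members of a family are found by normalizing a
hauptmodul to second order above a rational point. This gives one formula for
all families, and it needs no enumeration of cocycles, no agreeable closures
and no Hilbert 90 computations.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve without complex multiplication. The Galois
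action on its torsion points is described by a representation
\[
\rho_E\colon\Gal(\Qbar/\Q)\to\GL_2(\Zhat),
\]
whose image is open by a theorem of Serre \cite{Ser72}. Mazur's Program B
\cite{Maz77} asks for the curves $E$ for which this image lies in a prescribed
subgroup.

Call a subgroup $G\subseteq\GL_2(\Zhat)$ \textsf{admissible} if it is open,
contains $-I$ and has determinant $\Zhat^\times$. Such a group has a modular
curve $X_G$ over $\Q$, with a map $\pi_G\colon X_G\to\PP^1_\Q$ to the $j$-line,
and Mazur's question becomes a question about $X_G(\Q)$. This article concerns
the case $X_G\simeq\PP^1_\Q$.

\begin{definition}
Let $X$ and $Y$ be nice curves over $\Q$ with nonconstant maps $\pi_X$ and
$\pi_Y$ to $\PP^1_\Q$, and let $K/\Q$ be Galois. If $\pi_Y\circ f=\pi_X$ for an
isomorphism $f\colon X_K\to Y_K$, we call $(Y,\pi_Y)$ a \textsf{$K$-twist} of
$(X,\pi_X)$ \textsf{via the cocycle} $\sigma\mapsto f^{-1}\circ\sigma(f)$. When
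$K=\Q$, the two pairs are \textsf{isomorphic}. We write $\Aut(X,\pi_X)$ for the
group of $\Q$-automorphisms of $X$ that preserve $\pi_X$.
\end{definition}

\begin{example}
For each squarefree integer $d$, the pair $(\PP^1_\Q,\,dt^2+1728)$ is a modular
curve \cite[Remark 1.3]{SZ17}. These pairs give infinitely many isomorphism
classes, but all are twists of the pair with $d=1$ via cocycles with values in
$\{t\mapsto\pm t\}$.
\end{example}

Rakvi showed that finitely many families of this kind contain every modular
curve isomorphic to $\PP^1_\Q$.

\begin{theorem}[{\cite[Theorem 1.2]{Rak24}}]\label{T:first}
One can explicitly compute finitely many nonconstant functions
$\pi_1,\dots,\pi_r\in\Q(t)$, together with finite abelian groups
$\calA_i\subseteq\Aut(\PP^1_\Q,\pi_i)\subseteq\PGL_2(\Q)$, that have the
following properties.
\begin{enumerate}
\item Every $(\PP^1_\Q,\pi_i)$ is isomorphic to a modular curve.
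\item Every modular curve $(X_G,\pi_G)$ with $X_G\simeq\PP^1_\Q$ is, for some
$i$, a $\Qab$-twist of $(\PP^1_\Q,\pi_i)$ via a cocycle
$\Gal(\Qab/\Q)\to\calA_i$.
\end{enumerate}
\end{theorem}

A twist of $\PP^1_\Q$ can be a conic without rational points, so one also wants
to parametrize the twists that have a point. Let $u_i$ be a generator of the
field $\Q(t)^{\calA_i}$, taken to be a polynomial if $\calA_i$ is trivial, and
write $\pi_i=J_i\circ u_i$ with $J_i\in\Q(t)$. For $v\in\Q$ with
$J_i(v)\notin\{0,1728,\infty\}$, choose $x\in\Qbar$ with $u_i(x)=v$ and put
\begin{equation}\label{E:main}
\pi_{\calA_i,v}(t):=
u_i\!\left(x+\frac{2u_i'(x)\,t}{2u_i'(x)^2+u_i''(x)\,t}\right).
\end{equation}
The next statement is \cite[Theorem 1.3]{Rak24}, with the single formula
\eqref{E:main} in place of the nine formulas listed there.

\begin{theorem}\label{T:second}
The function $\pi_{\calA_i,v}$ is independent of $x$ and lies in $\Q(t)$. Up to
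isomorphism, the modular curves $(X_G,\pi_G)$ with $X_G\simeq\PP^1_\Q$ are
exactly the pairs
\[
(\PP^1_\Q,\,J_i\circ\pi_{\calA_i,v}),\qquad 1\le i\le r,\quad v\in\Q,\quad
J_i(v)\notin\{0,1728,\infty\}.
\]
\end{theorem}

We give new proofs of both theorems. No result of \cite{Rak24}, or of the later
work on families of twists, is used. As in that work, we take as known the
Galois theory of modular functions, the Kronecker--Weber theorem, and the bound
on the level of a genus $0$ congruence subgroup of $\SL_2(\ZZ)$. The
computability assertion also uses two standard algorithms, for Riemann--Roch
spaces and for conics.

\begin{remark}
Computability is proved by giving an algorithm, in \S\ref{S:compute}. We have
not run it. In particular, we do not recompute the tables of \cite{Rak24} or
determine which groups $\calA_i$ occur, and we do not claim that our $r$ is
minimal.
\end{remark}

\subsection{Related Work}

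Sutherland and Zywina \cite{SZ17} treated prime power level. For general level,
Rakvi \cite{Rak24} computes a hauptmodul for each genus $0$ congruence
subgroup, searches for a model over $\Q$, splits cocycles into two parts, and
enumerates one of the parts. Several steps rest on machine verification for
each group, among them the treatment of the conics without points that arise.

The closest conceptual proof uses the families introduced by Zywina
\cite[\S14]{Zyw22}. With them, Karabiyik \cite{Kar26} proves that the modular
curves of any fixed genus lie in finitely many computable families of abelian
twists, and he computes the twists by Hilbert 90. In that approach $G$ is
enlarged to its \emph{agreeable closure}, which is built from the scalars and
the $\ell$-adic factors of $\GL_2(\Zhat)$. One must prove that the closure has
the same commutator subgroup as $G$, and then bound its level; see also
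\cite[\S4]{Zyw24}. We keep Zywina's idea of indexing a family by two groups,
but use a different enlargement. Its level is bounded by definition, and the
one commutator in Lemma~\ref{L:pair} replaces the theory of agreeable groups.
Jones and McMurdy \cite[\S3]{JM20} had already passed from the
$\GL_2$-level to the $\SL_2$-level to organize entanglement groups into twists.

That rational points of the base parametrize the twists with a point is a
standard principle. It is used in \cite{Rak24} and \cite{Zyw22}, and is
developed for modular curves by Derickx, Hashimoto, Najman and Shnidman
\cite{DHNS26}. Descending a cover by marking a point is also an old idea; see
Sijsling and Voight \cite{SV16}, whose appendix treats Galois covers of genus
$0$. The substitution in \eqref{E:main} comes from the classical osculating
M\"obius transformation. What we add is the use of this normalization to
produce a model over $\Q$, a rational point and a parametrization at once,
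without first finding a member of the family.

\subsection{Overview}

The argument is outlined in \S\ref{S:overview}, and the classical inputs are
stated in \S\ref{S:modular}. The normalization is in \S\ref{S:normal} and the
families are constructed in \S\ref{S:families}. The two theorems are proved in
\S\ref{S:first} and \S\ref{S:second}. In \S\ref{S:closed}, which the proofs do
not need, we eliminate $x$ from \eqref{E:main}.

\subsection{Notations}

A \textsf{nice} curve is a smooth, projective, geometrically irreducible curve.
We write $K_N$ for the $N$-th cyclotomic field, so that $\Qab=\bigcup_NK_N$ by
Kronecker--Weber. The kernel of $\GL_2(\Zhat)\to\GL_2(\ZZ/N\ZZ)$ is denoted by
$U_N$. The \textsf{level} of an open subgroup $H\subseteq\SL_2(\Zhat)$ is the
least $N$ with $U_N\cap\SL_2(\Zhat)\subseteq H$. Elements of $\PGL_2$ are
viewed as rational functions of degree $1$.

\section{Overview of Proof of Theorems \ref{T:first} and \ref{T:second}}
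\label{S:overview}

Suppose that $X_G\simeq\PP^1_\Q$. The level of $G$ can be arbitrarily large,
but $H=G\cap\SL_2(\Zhat)$ has level $N\le48$. Put $B=GU_N$. There are finitely
many possibilities for $(B,H)$, and $B/H$ is abelian. Each pair will give one
family.

Over $\Qab$, the cover $X_G\to X_B$ depends only on $(B,H)$. It is given by a
rational function, known up to a change of the variable $t$. For an unbranched
rational value $v$, exactly one of these functions has the form $v+t+O(t^3)$.
Being unique, it has rational coefficients. As $v$ varies, these functions run
through the members of the family that have a rational point.

\section{Modular Curves and Modular Functions}\label{S:modular}

\subsection{Modular functions}

Let $\calH$ be the upper half plane. Let $\calF_N$ be the field of modular
functions for $\Gamma(N)$ whose $q$-expansions lie in $K_N((q^{1/N}))$, and put
$\calF=\bigcup_N\calF_N$. The following facts are classical; see
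\cite[Chapters 1 and 6]{Shi71} and \cite[Chapter 6]{Lan87}.

\begin{proposition}\label{P:classical}
The group $\GL_2(\Zhat)$ has a right action $*$ on $\calF$ with these
properties.
\begin{enumerate}
\item The extension $\calF/\Q(j)$ is Galois, and the action identifies
$\GL_2(\Zhat)/\{\pm I\}$ with the opposite of its Galois group. The fixed
fields of $U_N$ and $\SL_2(\Zhat)$ are $\calF_N$ and $\Qab(j)$.
\item Let $H$ be an open subgroup of $\SL_2(\Zhat)$ containing $-I$. Then
$\calF^H$ is the function field of a nice curve $X_H$ over $\Qab$, whose
complex points form the compactification of $(H\cap\SL_2(\ZZ))\backslash\calH$.
The map $j\colon X_H\to\PP^1$ is unbranched outside $\{0,1728,\infty\}$.
\item The field $\calF_N$ is generated over $\Q(j)$ by the Fricke functions
$f_a$, where $a$ is a nonzero row vector in $(\ZZ/N\ZZ)^2$. They are
holomorphic on $\calH$ and have explicit $q$-expansions. We have
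$f_a*g=f_{ag}$, and $f_a=f_b$ exactly when $a=\pm b$.
\end{enumerate}
\end{proposition}

\subsection{Congruence subgroups}

The \textsf{genus} of $H$ is that of $X_H$. The $q$-expansion gives a
$\Qab$-point of $X_H$, namely the cusp $\infty$. So if $H$ has genus $0$, then
$\calF^H=\Qab(h)$ for some $h$. We call any such $h$ a \textsf{hauptmodul}.

\begin{theorem}[\cite{CP03}]\label{T:level}
An open subgroup of $\SL_2(\Zhat)$ that contains $-I$ and has genus $0$ has
level at most $48$.
\end{theorem}

This is a statement about Riemann surfaces and says nothing about their models
over $\Q$. Any explicit bound would serve, for instance the earlier one of Cox
and Parry \cite{CP84}.

\subsection{Modular curves}

For admissible $G$, the \textsf{modular curve} $X_G$ is the nice curve over
$\Q$ with function field $\calF^G$, and $\pi_G$ is the function $j$ on it. By
Galois theory,
\begin{equation}\label{E:basechange}
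\Qab\cdot\calF^G=\calF^{G\cap\SL_2(\Zhat)}.
\end{equation}

\begin{lemma}\label{L:modular}
If $\pi\in\Q(t)$ and $\pi(h)=j$ for some $h\in\calF$, then $(\PP^1_\Q,\pi)$ is
isomorphic to a modular curve.
\end{lemma}

\begin{proof}
The field $\Q(h)$ is finite over $\Q(j)$, so it equals $\calF^G$ for an open
subgroup $G$ containing $-I$. As $\Q$ is algebraically closed in $\Q(h)$, we
have $\Q(h)\cap\Qab(j)=\Q(j)$. Hence $G\cdot\SL_2(\Zhat)=\GL_2(\Zhat)$, and $G$
is admissible.
\end{proof}

\section{Normalizing a Galois Cover}\label{S:normal}

Two nonconstant functions $R,S\in\Qbar(t)$ are \textsf{equivalent} if
$S=R\circ m$ for some $m\in\PGL_2(\Qbar)$. The group
$\Aut(R):=\{a\in\PGL_2(\Qbar):R\circ a=R\}$ has order at most $\deg R$. If
equality holds, we say that $R$ is \textsf{Galois}; then $\Aut(R)$ is
transitive on each fiber of $R$. We say that $R$ is \textsf{normalized at $v$}
if its expansion at $t=0$ is $v+t+O(t^3)$.

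\begin{lemma}\label{L:normal}
Let $R$ be Galois and unbranched over $v\in\Q$.
\begin{enumerate}
\item Exactly one function $R^{[v]}$ equivalent to $R$ is normalized at $v$.
For every $x\in\Qbar$ with $R(x)=v$, we have $R^{[v]}=R\circ m_x$, where
\[
m_x(t)=x+\frac{2R'(x)\,t}{2R'(x)^2+R''(x)\,t}.
\]
\item Let $K\subseteq\Qbar$ be a field. If $R\in K(t)$ and $R^{-1}(v)$ meets
$\PP^1(K)$, then $R^{[v]}=R\circ m$ for some $m\in\PGL_2(K)$.
\item If $\sigma(R)$ is equivalent to $R$ for all $\sigma\in\Gal(\Qbar/\Q)$,
then $R^{[v]}\in\Q(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R\circ m$ is normalized at $v$, then $x=m(0)$ lies in $R^{-1}(v)$. For
finite $x$, the M\"obius maps with $m(0)=x$ are $m(t)=x+\lambda t/(1+\mu t)$
with $\lambda\ne0$, and
\[
R(m(t))=v+R'(x)\lambda\,t+
\bigl(\tfrac12R''(x)\lambda^2-R'(x)\lambda\mu\bigr)t^2+O(t^3).
\]
Since $R'(x)\neq0$, exactly one choice of $(\lambda,\mu)$ makes this
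normalized, and it gives $m_x$. For $x=\infty$, the same calculation with
$R(1/t)$ gives a unique map $m_\infty$. By uniqueness, $m_{a(x)}=a\circ m_x$
for $a\in\Aut(R)$. So $R\circ m_x$ is the same for all $x$ in the fiber, which
proves (i).

If $R$ and $x$ are defined over $K$, then so is $m_x$, which proves (ii). In
(iii), the function $\sigma(R^{[v]})$ is equivalent to $R$ and normalized at
$v$, so it equals $R^{[v]}$.
\end{proof}

\section{Abelian Families of Twists}\label{S:families}

\begin{definition}
An \textsf{abelian pair} $(B,H)$ consists of an admissible group $B$ and a
genus $0$ open subgroup $H\subseteq\SL_2(\Zhat)$ containing $-I$, such that
\[
[B,B]\subseteq H\subseteq B\qquad\text{and}\qquad U_N\subseteq B,
\]
where $N$ is the level of $H$. The pair is \textsf{rational} if
$X_B\simeq\PP^1_\Q$.
\end{definition}

Both groups are determined by their images modulo $N$. By
Theorem~\ref{T:level}, there are therefore only finitely many abelian pairs.

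\begin{lemma}\label{L:pair}
Let $G$ be admissible with $X_G\simeq\PP^1_\Q$. Let $N$ be the level of
$H:=G\cap\SL_2(\Zhat)$, and put $B:=GU_N$. Then $(B,H)$ is a rational abelian
pair.
\end{lemma}

\begin{proof}
Given $b_1,b_2\in B$, choose $g_1,g_2\in G$ congruent to them modulo $N$. The
commutator $[b_1,b_2]$ has determinant $1$ and is congruent modulo $N$ to
$[g_1,g_2]\in H$. Since $H$ has level $N$, it contains $[b_1,b_2]$.

The group $H$ has genus $0$ by \eqref{E:basechange}. Finally
$\calF^B\subseteq\calF^G$, so $X_B\simeq\PP^1_\Q$ by L\"uroth's theorem.
\end{proof}

We next show that every rational abelian pair gives modular curves isomorphic
to $\PP^1_\Q$. Given such a pair, choose $w$ and $h$ and define $J\in\Q(t)$ and
$R\in\Qab(t)$ by
\begin{equation}\label{E:data}
\calF^B=\Q(w),\qquad\calF^H=\Qab(h),\qquad j=J(w),\qquad w=R(h).
\end{equation}

\begin{proposition}\label{P:family}
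Let $v\in\Q$ satisfy $J(v)\notin\{0,1728,\infty\}$. Then $R$ is Galois and
unbranched over $v$, and the following hold.
\begin{enumerate}
\item The function $R^{[v]}$ lies in $\Q(t)$.
\item We have $w=R^{[v]}(h_v)$ for some hauptmodul $h_v$ of $H$. In particular,
$(\PP^1_\Q,J\circ R^{[v]})$ is isomorphic to a modular curve.
\item The group $\Aut(R^{[v]})$ is abelian and lies in $\PGL_2(\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $[B,B]\subseteq H\subseteq B$, the field $L:=\calF^H$ is an abelian
extension of $\Q(w)$. In particular $L/\Qab(w)$ is Galois, so $R$ is Galois. By
Proposition~\ref{P:classical}(ii), $J\circ R$ is unbranched over $J(v)$, so $R$
is unbranched over $v$.

(i) Extend a given $\sigma\in\Gal(\Qab/\Q)$ to an automorphism of $L$ over
$\Q(w)$. It sends $h$ to another hauptmodul, which is $m(h)$ for some
$m\in\PGL_2(\Qab)$. Applying it to $w=R(h)$ gives $R=\sigma(R)\circ m$. Now use
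Lemma~\ref{L:normal}(iii).

(ii) Take $x\in R^{-1}(v)$. We claim that $x\in\PP^1(\Qab)$, and may assume
$x\ne\infty$. The place $h\mapsto x$ of $L$ has residue field $\Qab(x)$. It
lies over the place $w\mapsto v$ of $\Q(w)$, which has residue field $\Q$. A
residue extension of an abelian extension is abelian, its group being a
quotient of a decomposition group. Hence $x\in\Qab$, as claimed.
Lemma~\ref{L:normal}(ii) now gives $R^{[v]}=R\circ m$ with
$m\in\PGL_2(\Qab)$. Put $h_v:=m^{-1}(h)$. The second assertion follows from (i)
and Lemma~\ref{L:modular}.

(iii) By (i) and (ii), $\Q(w)\subseteq\Q(h_v)\subseteq L$. So $\Q(h_v)/\Q(w)$
is an abelian extension of degree $\deg R$. Its automorphisms have the form
$h_v\mapsto a(h_v)$ with $a\in\PGL_2(\Q)$. They give $\deg R$ commuting
elements of $\Aut(R^{[v]})$, which is all of that group.
\end{proof}

\section{Proof of Theorem \ref{T:first}}\label{S:first}

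\subsection{The families}

Let $(B_i,H_i)$, for $1\le i\le r$, be the rational abelian pairs. For each
$i$, take $w_i$, $J_i$ and $R_i$ as in \eqref{E:data}, choose $v_i\in\Q$ with
$J_i(v_i)\notin\{0,1728,\infty\}$, and define
\[
u_i:=R_i^{[v_i]},\qquad\pi_i:=J_i\circ u_i,\qquad\calA_i:=\Aut(u_i).
\]
By Proposition~\ref{P:family}, $\calA_i$ is a finite abelian subgroup of
$\Aut(\PP^1_\Q,\pi_i)$, and part (i) of the theorem holds. The proposition also
gives a hauptmodul $h_i$ of $H_i$ with $w_i=u_i(h_i)$. Since
$|\calA_i|=\deg u_i$, we have $\Q(t)^{\calA_i}=\Q(u_i)$.

For part (ii), let $G$ be admissible with $\calF^G=\Q(s)$, and use $s$ to
identify $X_G$ with $\PP^1_\Q$. By Lemma~\ref{L:pair}, there is an $i$ with
$G\subseteq B_i$ and $G\cap\SL_2(\Zhat)=H_i$. The inclusion gives $w_i=S(s)$
for some $S\in\Q(t)$. The equality and \eqref{E:basechange} give
$\Qab(s)=\Qab(h_i)$, so $s=f(h_i)$ for some $f\in\PGL_2(\Qab)$. Thus
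\begin{equation}\label{E:twist}
\pi_G=J_i\circ S\qquad\text{and}\qquad S\circ f=u_i.
\end{equation}
In particular $\pi_G\circ f=\pi_i$, so $(X_G,\pi_G)$ is a $\Qab$-twist of
$(\PP^1_\Q,\pi_i)$ via $\gamma_\sigma:=f^{-1}\circ\sigma(f)$. As $S$ and $u_i$
have rational coefficients,
\[
u_i\circ\gamma_\sigma=S\circ\sigma(f)=\sigma(S\circ f)=u_i.
\]
Hence $\gamma_\sigma\in\calA_i$, which proves (ii).

\subsection{Computing $\pi_i$ and $\calA_i$}\label{S:compute}

We use two general algorithms. First, in an explicitly given function field of
one variable over a number field, one can compute the divisors of functions and
differentials, and a basis of the Riemann--Roch space of any divisor
\cite{Hes02}. Second, by Legendre's theorem one can decide whether a smooth
conic over $\Q$ has a rational point, and find one if it does \cite{CR03}.

\emph{Step 1: the pairs.} List the abelian pairs by running through the
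subgroups of $\GL_2(\ZZ/N\ZZ)$ for $N\le48$. All the conditions can be tested
modulo $N$, the genus by the Riemann--Hurwitz formula.

\emph{Step 2: the field $\calF_N$.} Let $g$ run over
$\GL_2(\ZZ/N\ZZ)/\{\pm I\}$. Expand the Fricke functions far enough to tell the
distinct ones apart. By avoiding finitely many proper linear subspaces, choose
integers $c_a$ such that $\theta:=\sum_a c_af_a$ has distinct conjugates
$\theta*g$. Put
\[
\Phi(X):=\prod_g(X-\theta*g),\qquad
\Psi_a(X):=\sum_gf_{ag}\,\frac{\Phi(X)}{X-\theta*g}.
\]
The coefficients of these polynomials are invariant and holomorphic on $\calH$.
So they lie in $\Q[j]$, and can be read off from their $q$-expansions up to the
constant term. We have $\calF_N\simeq\Q(j)[X]/(\Phi)$ and
$f_a=\Psi_a(\theta)/\Phi'(\theta)$, so both $\calF_N$ and the action on it are
explicit. Linear algebra over $\Q(j)$ gives the fixed fields
$\calF_N^B=\calF^B$ and $\calF_N^H$. The second has constant field $K_N$, and
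$\Qab\cdot\calF_N^H=\calF^H$ because $HU_N\cap\SL_2(\Zhat)=H$.

\emph{Step 3: the functions $J$ and $R$.} The genus $0$ field $\calF_N^H$ has a
place of degree $1$ over $K_N$ among the poles of $j$. Take for $h$ a
nonconstant element of the Riemann--Roch space of such a place. The curve $X_B$
has genus $0$, since $X_H$ covers it over $\Qab$. So the divisor
$-\operatorname{div}(dj)$ embeds $X_B$ as a conic, and we can decide whether
the pair is rational. If it is, projection from a rational point gives $w$. The
functions $J$ and $R$ have degrees $[\GL_2(\Zhat):B]$ and
$[B\cap\SL_2(\Zhat):H]$. After clearing denominators, $j=J(w)$ and $w=R(h)$ are
linear equations for their coefficients.

\emph{Step 4: the output.} Choose $v_i$, and obtain $u_i$, hence $\pi_i$, from
Lemma~\ref{L:normal}. Then apply the same lemma to $u_i$. As $u_i$ is already
normalized at $v_i$, the $\deg u_i$ maps $m_x$ with $x\in u_i^{-1}(v_i)$
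satisfy $u_i\circ m_x=u_i$. They are the elements of $\calA_i$.

This completes the proof of Theorem~\ref{T:first}.\qed

\section{Proof of Theorem \ref{T:second}}\label{S:second}

Another generator of $\Q(t)^{\calA_i}$ has the form $m\circ u_i$ with
$m\in\PGL_2(\Q)$. Passing to it replaces $w_i$, $J_i$ and $S$ by $m(w_i)$,
$J_i\circ m^{-1}$ and $m\circ S$. So for any choice of $u_i$, the relations
\eqref{E:twist} hold, and $(w_i,h_i,J_i,u_i)$ can serve as $(w,h,J,R)$ in
\eqref{E:data}.

Let $J_i(v)\notin\{0,1728,\infty\}$. By Proposition~\ref{P:family}, the fiber
$u_i^{-1}(v)$ has $|\calA_i|$ points, and at least one of them is finite (for
trivial $\calA_i$, because $u_i$ is a polynomial). Lemma~\ref{L:normal}(i)
shows that $\pi_{\calA_i,v}=u_i^{[v]}$, independently of $x$. By
Proposition~\ref{P:family}, this function lies in $\Q(t)$ and
$(\PP^1_\Q,J_i\circ\pi_{\calA_i,v})$ is isomorphic to a modular curve.

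Conversely, suppose that $X_G\simeq\PP^1_\Q$, and take $i$ and $S$ as in
\eqref{E:twist}. Choose $y\in\Q$ such that $v:=S(y)$ is finite and
$J_i(v)\notin\{0,1728,\infty\}$; this excludes only finitely many $y$. Since
$S$ is equivalent to $u_i$, Lemma~\ref{L:normal}(i) and (ii) give
\[
\pi_{\calA_i,v}=u_i^{[v]}=S^{[v]}=S\circ m
\qquad\text{for some }m\in\PGL_2(\Q).
\]
Therefore $J_i\circ\pi_{\calA_i,v}=\pi_G\circ m$, and $m$ is the required
isomorphism.\qed

\section{Computing $\pi_{\calA,v}$ from the Branch Values}\label{S:closed}

For $u=t^2$, formula \eqref{E:main} gives
$v\bigl((4v+3t)/(4v+t)\bigr)^2$, which is $vt^2$ after a rational change of
variable. In general, the answer can be written in terms of the classical maps
of R\'edei and Latt\`es.

Let $\calA\subseteq\PGL_2(\Q)$ be a nontrivial finite abelian group, and let
$\Q(t)^{\calA}=\Q(u)$. Over $\Qbar$, the group is conjugate to
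$\{t\mapsto\zeta t:\zeta^n=1\}$ or to $\{t\mapsto\pm t^{\pm1}\}$. Accordingly,
$u$ has two or three branch values. Let $D\in\Q[t]$ be the monic squarefree
polynomial whose roots are the finite ones.

\begin{proposition}
Let $v\in\Q$ with $D(v)\ne0$. After a change of variable in $\PGL_2(\Q)$, the
function $u^{[v]}$ equals $v+1/Z$, where $Z\in\Q(t)$ is as follows.
\begin{enumerate}
\item If $\calA$ is cyclic of order $n$, write
$z^2D(v+1/z)/D(v)=(z-c)^2-d$. Then
\[
Z(t)=c+\sqrt d\;
\frac{(t+\sqrt d)^n+(t-\sqrt d)^n}{(t+\sqrt d)^n-(t-\sqrt d)^n}.
\]
\item If $\calA\simeq(\ZZ/2\ZZ)^2$, write
$z^3D(v+1/z)/D(v)=z^3+az^2+bz+c$. Then
\[
Z(t)=\frac{t^4-2bt^2-8ct+b^2-4ac}{4(t^3+at^2+bt+c)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The roots $z_\nu$ of the stated quadratic or cubic are the branch values of
$1/(u-v)$. By Kummer theory, $\Qbar(z)$ has only one extension with group
isomorphic to $\calA$ that is unramified outside them. In (i) it is generated
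by an $n$-th root of $(z-z_1)/(z-z_2)$. In (ii) it is generated by square roots
of $(z-z_1)/(z-z_3)$ and $(z-z_2)/(z-z_3)$.

The equation $Z(t)=z$ defines such an extension. In (i), this follows from
\[
\frac{Z-c+\sqrt d}{Z-c-\sqrt d}=\left(\frac{t+\sqrt d}{t-\sqrt d}\right)^n.
\]
In (ii), $Z$ is the duplication formula of the elliptic curve
$C\colon y^2=z^3+az^2+bz+c$. It is the quotient of $C/\{\pm1\}$ by $C[2]$, and
is branched over the $z_\nu$. Hence $v+1/Z$ is equivalent to $u$. It has
rational coefficients and takes the value $v$ at $\infty$, so
Lemma~\ref{L:normal}(ii) applies with $K=\Q$.
\end{proof}

For the trivial group, $u^{[v]}=v+t$. The data for the other eight cases in
\cite[\S7]{Rak24} are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
\text{Case}&\calA&u(t)&D(v)\\\hline
1&\ZZ/2\ZZ&t^2&v\\
2&\ZZ/2\ZZ&t+\alpha/t&v^2-4\alpha\\
3&\ZZ/3\ZZ&(t^3-3t+1)/(t^2-t)&v^2-3v+9\\
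4&\ZZ/4\ZZ&(t^4-6t^2+1)/(t^3-t)&v^2+16\\
5&(\ZZ/2\ZZ)^2&t^2+\alpha^2/t^2&v^2-4\alpha^2\\
6&(\ZZ/2\ZZ)^2&(t^2+1)^2/(t^3-t)&v(v-4)(v+4)\\
7&(\ZZ/2\ZZ)^2&(t^2+5)^2/(t^3-4t^2-5t)&v(v+4)(v-20)\\
8&(\ZZ/2\ZZ)^2&(t^2+2)^2/(t^3+t^2-2t)&v(v-4)(v+8)
\end{array}
\]

\end{document}
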